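# Horndeski's orbit under local field redefinitions of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which scalar-tensor theories can be turned into Horndeski's theory by a field redefinition. The new metric and scalar may be any covariant functions of the fields and finitely many of their derivatives, provided that the inverse is of the same kind. We first show that all such redefinitions preserve the characteristic polynomial of the physical modes. Then, writing Horndeski's equations with differential forms, we determine how this polynomial varies over the space of solutions. We find that quintic, quartic, braiding and k-essence theories lie in different orbits. Finally, we prove that a quadratic Extended Scalar-Tensor theory with propagating gravitons is related to Horndeski's by a local redefinition only if it is already related by an ordinary disformal transformation. In particular, class IIa is not Horndeski's theory in other variables. The results hold near any solution with a non-degenerate principal symbol.

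## I. INTRODUCTION

General Relativity is so constrained that its alternatives usually need additional fields. With a single scalar, the most general theory with second order equations is Horndeski's [2]. Higher order equations are also admissible if the Lagrangian is degenerate, which leads to the Extended Scalar-Tensor (EST) or DHOST theories [3, 4]. To know how many of these theories are really distinct, one must know which are connected by field redefinitions.

For disformal transformations [5], $\tilde g_{\mu\nu}=C(\phi,X)g_{\mu\nu}+D(\phi,X)\phi_\mu\phi_\nu$, the answer is known. Horndeski's theory is preserved when $C$ and $D$ depend only on $\phi$ [6], and is otherwise mapped to a larger class [7]. Each class of quadratic EST theories is mapped to itself [8]. Two of these classes have propagating gravitons: class Ia, which contains quartic Horndeski, and class IIa. De Rham and Matas [9] raised the possibility that the second is also a known theory, reached by a redefinition not yet found.

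Ezquiaga, García-Bellido and Zumalacárregui [1] computed the disformal orbit of Horndeski's theory and then examined this question for a family of transformations with second derivatives of the scalar. They argued that these generically fail to produce EST theories, because the transformed Lagrangian is not polynomial. This leaves open both special cancellations and other transformations.

Since then, many invertible transformations with higher derivatives have been found. They involve second derivatives [10], derivatives of any order [11] or higher derivatives of the metric [12], and they generate new degenerate theories [10, 11, 13]. Conditions for invertibility were derived from the method of characteristics in Ref. [14], but we know of no classification at arbitrary order. Class IIa is also known to be unstable on cosmological backgrounds [15, 16]. This does not settle the question, since Horndeski's family contains unstable theories too.

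In this work we settle it for all local redefinitions at once, without classifying them. In Sec. II we construct an invariant. In Sec. III we compute it for EST and Horndeski theories, building on the normal form of Refs. [15, 16] and on Reall's factorization of Horndeski's characteristic polynomial [17]. In Sec. IV we separate Horndeski's theory into families that no redefinition connects. In Sec. V we prove our main result, that class IIa lies outside Horndeski's orbit. We discuss its scope in Sec. VI.

## II. LOCAL REDEFINITIONS AND THEIR INVARIANTS

### A. Local field redefinitions

We work in four dimensions, without matter, with smooth coupling functions and $X=-\frac12\phi_\mu\phi^\mu$. Let $\psi=(g,\phi)$. A *local field redefinition* is a smooth covariant map

$$\tilde g_{\mu\nu}=\tilde g_{\mu\nu}(\psi,\partial\psi,\dots,\partial^n\psi),\qquad \tilde\phi=\tilde\phi(\psi,\partial\psi,\dots,\partial^n\psi), \tag{1}$$

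whose inverse has the same form, possibly with a different $n$. It may involve the curvature, and it need only be defined on an open set of jets (values of the fields and their derivatives at a point).

It *relates* two theories if it maps one Lagrangian to the other, up to a total derivative. The field equations then obey $\mathcal E=J^\dagger\tilde{\mathcal E}$, where $J$ is the linearization of (1). Both $J$ and $J^{-1}$ are differential operators.

By a *solution* we mean a Taylor series at a point that solves the field equations to all orders. A redefinition maps open sets of solutions onto open sets of solutions. Hence we may shrink the open set on either side, which we will do repeatedly.

### B. The characteristic polynomial

Fix a solution. Let $\mathcal P=\mathcal P^\dagger$ be the operator of the linearized equations and $\mathcal K$ the generator of diffeomorphisms, so that $\mathcal{PK}=0$.

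The ordinary principal symbol of $\mathcal P$ can degenerate under (1), so we use the determinant of Sato and Kashiwara [18]. Differential operators with power series coefficients have a skew field of fractions $\mathbb F$. The principal symbol is a multiplicative map from $\mathbb F$ to rational functions of a covector $\xi$. Composing it with Dieudonné's determinant defines $\operatorname{Det}$, which has the following properties, up to signs.

(i) It is multiplicative, and it factorizes on block triangular matrices.

(ii) Suppose that the entry $(A,B)$ has order at most $r_A+r_B$. If the matrix of symbols of these orders has non-zero determinant, then $\operatorname{Det}$ equals that determinant.

(iii) If $J$ and $J^{-1}$ are differential operators, $\operatorname{Det}J$ is independent of $\xi$.

The first two are standard consequences of Gaussian elimination. For the third, regard the entries of $J$ as polynomials in $\partial_0$ over the skew field $\mathbb F_0$ generated by the coefficients and $\partial_1,\partial_2,\partial_3$. Euclidean division reduces $J$ to triangular form by elementary row operations. The diagonal entries are invertible polynomials, so they lie in $\mathbb F_0$. Thus $\operatorname{Det}J$ is independent of $\xi_0$, and in the same way of every $\xi_\mu$.

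Now complete $\mathcal K$ to a square matrix $T=(\mathcal K,T')$ that is invertible over $\mathbb F$, and define

$$\Delta(\xi)=\frac{\operatorname{Det}(T'^\dagger\mathcal PT')}{\operatorname{Det}T^\dagger\,\operatorname{Det}T}. \tag{2}$$

In practice $T'$ selects the fields left by a gauge fixing, and $\operatorname{Det}T$ is the symbol of the Faddeev–Popov operator. Any other completion has the form $T'O_1+\mathcal KO_2$. This multiplies numerator and denominator by the same factor, so $\Delta$ is independent of $T'$.

Under a redefinition, $\mathcal P=J^\dagger\tilde{\mathcal P}J$ and $\tilde{\mathcal K}=J\mathcal K$. Choosing $\tilde T=JT$, we obtain

$$\Delta=\operatorname{Det}J^\dagger\,\operatorname{Det}J\;\tilde\Delta . \tag{3}$$

In the theories below, property (ii) gives $\Delta$ as a polynomial of degree six. We call a solution *regular* if this polynomial is not identically zero at the base point. For Horndeski's theory we also require the graviton metric $c$ of Eq. (10) to be non-degenerate. From (3) and (iii) we conclude:

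*At corresponding regular solutions, $\Delta(\xi)$ and $\tilde\Delta(\xi)$ are proportional.*

### C. Freedom in the solutions

We also need to know which jets occur in solutions. Let $\mathcal S^m$ be the set of $m$-jets that satisfy the field equations and their derivatives up to total order $m$. For the theories of Sec. III, near a regular solution, the following facts hold. They are proved in Appendix A.

**(J1)** Each $\mathcal S^m$ is a manifold and $\mathcal S^{m+1}\to\mathcal S^m$ is a submersion. An open set of solutions projects onto an open subset of every $\mathcal S^m$.

**(J2)** For a function $f$ of order at most $m\ge1$, define its symbol

$$s_m(f)=\sum_{|\alpha|=m}\xi^\alpha\,\frac{\partial f}{\partial\psi_{,\alpha}},$$

modulo polynomial combinations of the rows of the principal symbol $\mathcal P(\xi)$. It depends only on the restriction of $f$ to $\mathcal S^m$. It vanishes on an open set if and only if $f$ is locally a function on $\mathcal S^{m-1}$ there. Moreover, $s_{m+1}(\partial_\mu f)=\xi_\mu s_m(f)$.

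**(J3)** Suppose that $\Delta$ has no linear factor. If $\ell(\xi)\,s=0$ for a symbol $s$ and a non-zero complex linear form $\ell$, then $s=0$.

## III. CHARACTERISTICS OF SCALAR-TENSOR THEORIES

### A. Quadratic EST theories

These theories contain $f(\phi,X)\,{}^{(4)}R$, five terms quadratic in $\phi_{\mu\nu}$, and arbitrary terms $G_2-G_3\Box\phi$. We assume $X\neq0$ and use the gauge $\phi=t$, with lapse $N$, shift $N^i$ and induced metric $h_{ij}$. Angle brackets denote the tracefree projection onto the slices. We write formulas for a timelike gradient. For a spacelike one, the same normal form holds with Lorentzian $h$ [16], and the arguments are unchanged because we allow complex frames.

By Eqs. (2.11), (2.15) and (2.16) of Ref. [15], the Lagrangians of classes Ia and IIa are

$$N\sqrt h\,\Big\{\mathcal A\,K_{\langle ij\rangle}K^{\langle ij\rangle}+\mathcal B\,(K+3\rho V)^2+f\big[R+2\rho(2\rho_0-\rho)|D\ln N|^2\big]\Big\}+\dots \tag{4}$$

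Here $V=n^\mu\partial_\mu\ln N$, $\rho_0=\partial\ln(Nf)/\partial\ln N$, and the dots are at most linear in $K$ and $V$. The coefficients depend on $(t,N)$, and $f\mathcal A\ne0$. Class Ia has $\mathcal B=-\frac23\mathcal A$, while class IIa (the class $^2$N-IIIi of Ref. [1]) has $\rho=\rho_0$.

Take $\Omega^2h_{ij}$ as the new induced metric, with $\partial\ln\Omega/\partial\ln N=\rho$. This is an invertible disformal transformation. After integrating by parts, we reach the normal form

$$L=\sqrt h\,(F+B\,R),\qquad F=A\,(E_{ij}E^{ij}-\lambda E^2)+F_1E+F_0, \tag{5}$$

where $E_{ij}=NK_{ij}$, $E$ is its trace, and $B=Nf/\Omega$. The coefficients depend on $(t,N)$ and satisfy $AB\neq0$ and $(\lambda-1)B_N=0$. There are two possibilities on an open set.

(a) If $B_N\neq0$, then $\lambda=1$. The new lapse defined by $\tilde N\,d\tilde N=B_N\,dN/A$ at fixed $t$ gives $A=B_{\tilde N}/\tilde N$, which is Horndeski's relation. This is the known disformal map to Horndeski's theory [8, 15].

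(b) If $B_N\equiv0$, we can set $B=1$ by the choice of $\Omega$ and of the overall sign. We call these *type II theories*. They comprise all of class IIa and an exceptional part of class Ia.

We now compute $\Delta$ for type II. In the gauge $\delta\phi=\delta N^i=0$, with $\xi=(\omega,k_i)$ and zero background shift, $\operatorname{Det}T\propto\omega^3$. In terms of $\nu=\delta N$ and $e_{ij}=\delta E_{ij}$, Eq. (2) gives $\Delta\propto\omega^6\det q$, where $q$ is the quadratic form

$$q=A\big[\operatorname{tr}e^2-\lambda(\operatorname{tr}e)^2\big]+\nu\operatorname{tr}(ve)+\tfrac12F_{NN}\nu^2-\frac{k^2}{\omega^2}\big[\operatorname{tr}e_\perp^2-(\operatorname{tr}e_\perp)^2\big]. \tag{6}$$

Here $e_\perp$ is the block transverse to $k$ and $v^{ij}=\partial F_N/\partial E_{ij}$. The tracefree part of $v$ is $2A_N\sigma$, with $\sigma_{ij}=E_{\langle ij\rangle}$. We need three properties.

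*Simple eigenvalues.* By (J1), $(N,E_{ij})$ fills an open piece of the smooth hypersurface $F_N=0$, on which $\sigma$ enters only through $A_N\operatorname{tr}\sigma^2$. If this equation can be solved for $N$ or for the trace $E$, then $\sigma$ is free. Otherwise $A_N\sigma\neq0$, and $\sigma$ fills a piece of a quadric $\operatorname{tr}\sigma^2=\text{const}$, on which $\operatorname{tr}\sigma^3$ is not constant. In both cases we can shrink the open set so that $\sigma$ has simple eigenvalues.

*Reflection symmetry.* The polynomial $\Delta$ is built from $\omega^2$, $k$, $h$ and $E_{ij}$. Therefore, in an eigenframe of $\sigma$, it is even in each of $\omega,k_1,k_2,k_3$.

*Factorization.* Let $x=k^2/\omega^2$. At $\nu=0$, the form $q$ is block diagonal. The two transverse tracefree (TT) components have coefficient $A-x$, and the two vector components have coefficient $A$. The two scalar components have determinant proportional to $A[A(1-3\lambda)+x(1-\lambda)]$. Including $\nu$ and expanding around $x=A$, we find

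$$\Delta=C_0Q_0,\qquad C_0=A\omega^2-k^2,\qquad Q_0\big|_{C_0=0}\propto(2\lambda-1)A_N^2\,\omega^4\operatorname{tr}\sigma_{TT}^2, \tag{7}$$

with a non-zero factor.

Regularity is a mild requirement. Where $\sigma$ has simple eigenvalues, it fails only if $F_{NN}=v=0$, that is, if the lapse equation degenerates (Appendix B).

### B. Horndeski's theory

We use the functions $G_2,\dots,G_5$ of Ref. [19]. Adapting the language of Ref. [1], we regard $g$, $\Psi=\phi_\mu\phi_\nu$ and $\Phi=\phi_{\mu\nu}$ as double forms of degree $(1,1)$, and $\mathcal R=\frac12R_{\mu\nu\rho\sigma}$ as one of degree $(2,2)$. Juxtaposition denotes the wedge product in both sets of indices. It is commutative, and $\Psi^2=0$. We write $\star$ for the scalar dual to a $(4,4)$ form.

The metric equation [2, 19] is the vanishing of the $(3,3)$ form

$$\mathcal E=c\,\mathcal R+\tfrac13\gamma_{2X}\Phi^3+(\gamma_{0X}g+\gamma_{1X}\Psi)\Phi^2+(\mu_1g+\mu_2\Psi)g\Phi+(\mu_3g+\mu_4\Psi)g^2, \tag{8}$$

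where the $\mu_i(\phi,X)$ will not be needed and

$$\gamma_0=G_4-2XG_{4X}+XG_{5\phi},\qquad\gamma_1=G_{5\phi}-G_{4X},\qquad\gamma_2=XG_{5X}, \tag{9}$$

$$c=\gamma_0\,g+\gamma_1\Psi+\gamma_2\Phi . \tag{10}$$

Define $M=\partial\mathcal E/\partial\Phi=\gamma_2\mathcal R+M_0$. The second variation of the action is symmetric. Hence the scalar equation, suitably normalized as a $(4,4)$ form, is

$$\mathcal E_\phi=\tfrac12\gamma_2\mathcal R^2+M_0\mathcal R+(\text{terms without curvature}). \tag{11}$$

We decompose the curvature and $M$ into Weyl and Ricci parts with respect to $c$:

$$\mathcal R=U+c\,\Lambda,\qquad M=W+c\,S,\qquad cU=cW=0 .$$

For $\delta g=-\varepsilon$ and $\delta\phi=\pi$, the leading variations are $\delta\mathcal R=\Xi\varepsilon$ and $\delta\Phi=\Xi\pi$, with $\Xi=\xi\otimes\xi$. After the shift $\varepsilon\to\varepsilon-S\pi$, the principal symbol becomes

$$\star\big[\Xi\,(c\,\varepsilon^2+2W\varepsilon\pi+Z\pi^2)\big],\qquad Z=\frac{\partial\mathcal E_\phi}{\partial\Phi}-cS^2-2WS. \tag{12}$$

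Let $C(\xi)=(c^{-1})^{\mu\nu}\xi_\mu\xi_\nu$, $Z(\xi)=\star(\Xi Z)$ and $W_{\mu\nu}(\xi)=W_{\mu\alpha\nu\beta}\xi^\alpha\xi^\beta$, with indices moved by $c$. The first term of (12) is the Fierz–Pauli symbol, and $W_{\mu\nu}(\xi)$ is transverse and tracefree. Evaluating (2) for a unit $\xi$ in the gauge $\xi^\mu\varepsilon_{\mu\nu}=0$, and using homogeneity, gives

$$\Delta\propto C\,Q,\qquad Q=C(\xi)Z(\xi)+\beta\,W_{\mu\nu}(\xi)W^{\mu\nu}(\xi), \tag{13}$$

with a normalization factor $\beta\neq0$. This factorization is due to Reall [17].

On the complex cone $C=0$ we can write $\xi=\zeta\otimes\zeta'$ in terms of spinors. Then

$$Q\big|_{C=0}\propto\psi_+(\zeta)\,\psi_-(\zeta'), \tag{14}$$

where the binary quartics $\psi_\pm$ are the two Weyl spinors of $W$ [20]. We denote their quadratic and cubic invariants by $I_\pm$ and $J_\pm$, so that $\star W^2\propto I_++I_-$. If $\psi_+$ and $\psi_-$ are equivalent up to a linear change of variables and a scale, then

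$$I_+^3J_-^2=I_-^3J_+^2 . \tag{15}$$

This happens when $W$ is purely electric. In that case $J_\pm$ is proportional to the determinant of the electric part, and the roots of $\psi_\pm$ are simple exactly when its eigenvalues are.

### C. Generic Horndeski solutions

Equation (8) determines $\Lambda$ in terms of $\phi$, $\phi_\mu$, $g$ and $\Phi$. By (J1), at fixed first derivatives the solutions fill an open piece of a smooth hypersurface $\mathcal E_\phi=0$ in the twenty-dimensional space of $(\Phi,U)$. Also by (J1), $(\phi,X)$ ranges over an open set. Shrinking it, we can assume that $X\ne0$ and that the theory belongs to one of the following families.

**(a) Quintic theories: $G_{5X}\neq0$.** Here $W=\gamma_2U+W_0(\Phi)$. The locus $W=0$ has codimension ten, so we can assume $W\neq0$. At fixed $\Phi$, Eq. (11) reads $I_++I_-=\text{const}$. Thus $W$ fills a smooth open piece of an irreducible quadric, and this piece is Zariski dense in it. On the complex quadric, $I_+$, $J_+$ and $J_-$ take arbitrary values. Consequently, every open set of solutions contains a smaller one on which

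*the roots of $\psi_\pm$ are simple, $J_+J_-\neq0$, and Eq. (15) fails.*

If instead $G_{5X}\equiv0$, we absorb $G_5$ into the other functions as usual and define

$$\kappa=\gamma_0\Big(\frac{\gamma_1}{\gamma_0}\Big)_X=-\frac{(G_4^2)_{XX}}{2\gamma_0}. \tag{16}$$

**(b) Quartic theories: $G_{5X}\equiv0$ and $\kappa\ne0$.** Eliminating $g$ in favour of $c$ and $\Psi$, Eqs. (8), (11) and (12) give

$$M=2\kappa\Psi\Phi+c\,(\dots),\qquad Z=2\kappa\Psi U+(\text{terms independent of }U). \tag{17}$$

Hence $W$ is purely electric with respect to $d\phi$, with electric part proportional to $\kappa\,\phi_{\langle ij\rangle}$. The locus $W=0$ has codimension five, so we can assume $W\ne0$. The scalar equation then only fixes $\star(WU)\propto\phi^{\langle ij\rangle}U_{ij}$, where $U_{ij}$ is the electric part of $U$.

It follows that $\Phi$ is free, and we take $\phi_{\langle ij\rangle}$ to have simple, non-zero eigenvalues. Since $\star(\Xi\Psi U)\propto U_{ij}k^ik^j$, we also find:

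*At fixed $\Phi$, both $c$ and $W$ are fixed, while $Z(\xi)$ fills an open piece of an affine space $Z_0+\mathcal V$.*

Here $\mathcal V$ is the four-dimensional space of tracefree spatial quadratic forms orthogonal to $\phi_{\langle ij\rangle}$. In the eigenframe of $\phi_{\langle ij\rangle}$, it contains $k_1k_2$, $k_2k_3$ and $k_1k_3$.

**(c, d) Theories with an Einstein frame: $G_{5X}\equiv\kappa\equiv0$.** Now $c\propto g+d(\phi)\Psi$, with $d=\gamma_1/\gamma_0$. Take $g+d\,\Psi$ as the new metric. This preserves Horndeski's form [6, 1] and does not change the $\varepsilon^2$ term of the symbol. In the new frame $c\propto g$, so $G_{4X}=0$, and a conformal factor depending on $\phi$ makes $G_4$ constant. We obtain (c) kinetic gravity braiding if $G_{3X}\neq0$, and (d) k-essence if $G_{3X}\equiv0$.

In both cases $W=0$ and

$$\Delta\propto C^2Z. \tag{18}$$

The Ricci tensor is affine in $\Phi$. After eliminating it, the scalar equation is a polynomial in $\Phi$ with gradient $Z$. Its quadratic part is [21]

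$$-G_{3X}\big[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\big]+G_{3XX}\big[\phi^\mu\phi^\nu\phi_{\mu\nu}\Box\phi-\phi^\mu\phi_{\mu\nu}\phi^{\nu\rho}\phi_\rho\big].$$

Thus $\Phi$ fills an open piece of a smooth hypersurface of degree at most two. The block of $Z$ orthogonal to $d\phi$ is proportional to

$$2G_{3X}\big(\phi^{ij}-h^{ij}\phi^k{}_k\big)+\alpha\,h^{ij}, \tag{19}$$

where $\alpha$ depends on $\phi$, $X$ and $\phi^\mu\phi^\nu\phi_{\mu\nu}$.

In case (c), the determinant of (19) is an irreducible cubic in $\Phi$, so it cannot vanish on an open piece of that hypersurface. In case (d), we absorb $G_3$ into $G_2$ and have $Z^{\mu\nu}\propto G_{2X}g^{\mu\nu}-G_{2XX}\phi^\mu\phi^\nu$. Regularity excludes $G_{2X}\equiv0$. In both cases we can therefore assume that $Z$ has rank at least three, so that *$\Delta$ has no linear factor.*

## IV. THE ORBITS OF HORNDESKI'S THEORY

We can now compare the four families.

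**Result 1.** *No local field redefinition relates Horndeski theories from two different families (a)–(d) while mapping a regular solution to a regular solution.*

In (a) and (b) we can take the roots of $\psi_\pm$ to be simple. By (14), $\Delta$ then has no repeated factor. This separates (a) and (b) from (c) and (d), where Eq. (18) holds.

To separate (a) from (b), suppose that $Q=Q_1Q_2$ with quadratic factors in family (b). By (14), the restrictions of $Q_1$ and $Q_2$ to the cone are fixed up to scale and finitely many choices. Each factor is then fixed up to a multiple of $C$. Such $Q$ form finitely many two-parameter families, whereas $Z$ varies in four dimensions.

So, on an open subset, $C$ is the only quadratic factor of $\Delta$. It must agree with the cone $C$ of the quintic theory. Then Eq. (15) holds on an open set of quintic solutions, which we have excluded.

Finally, in (c) and (d), Eq. (18) determines $C$ and $Z$ up to scale. For k-essence, some combination $Z-\alpha' C$ has rank at most one. For braiding, by (19), this would make $\phi_{ij}$ a multiple of $h_{ij}$ plus a matrix of rank at most one. That condition has codimension two, so it cannot hold on a hypersurface. This proves Result 1.

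In particular, higher derivative redefinitions provide no new Einstein frames within Horndeski's theory. One exists only if $G_{5X}=0$ and, after absorbing $G_5$, $G_4^2$ is affine in $X$.

## V. EXTENDED THEORIES OUTSIDE HORNDESKI'S ORBIT

We come to our main result.

**Result 2.** *No local field redefinition, of any order, relates a type II theory to a Horndeski theory while mapping a regular solution to a regular solution. Hence, near regular solutions, a quadratic EST theory with propagating gravitons is related to Horndeski's by a local redefinition if and only if it is related by a disformal transformation.*

The second statement follows from the first and from the alternative below Eq. (5). To prove the first, suppose that such a redefinition exists. We shrink its domain so that $\sigma$ has simple eigenvalues and the Horndeski theory lies in one family. At each solution, the Horndeski polynomial $CQ$ is then even in each of four linear coordinates $\xi_0,\dots,\xi_3$.

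### A. Reflections of the graviton cone

We first show that, *if $J_+J_-\neq0$, at least two of the four coordinate reflections preserve both $C$ and $Q$.*

The reflections generate a group $\mathbb Z_2^4$ that permutes the irreducible quadratic factors of $\Delta$, up to scale. There are at most three such factors, so the orbit of $C$ has one or two elements.

The diagonal part of $C$ and its six off-diagonal monomials transform with seven different characters. If three were present, the orbit would have at least four elements. Since $C$ is non-degenerate, only the following forms remain, up to relabelling and rescaling:

(i) $C$ is diagonal;

(ii) $C$ is diagonal plus a multiple of $\xi_0\xi_1$;

(iii) $C=\xi_0\xi_1-\xi_2\xi_3$.

In (i) and (ii), the reflections of $\xi_2$ and $\xi_3$ preserve $C$, and therefore $Q=\Delta/C$.

In (iii), we have $Q=(\xi_0\xi_1+\xi_2\xi_3)\,Q'$ with $Q'$ diagonal. Parametrize the cone by $\xi=(\zeta_0\zeta_0',\zeta_1\zeta_1',\zeta_0\zeta_1',\zeta_1\zeta_0')$. Equation (14) then gives $\psi_+\propto\zeta_0\zeta_1(b_0\zeta_0^2+b_1\zeta_1^2)$. This quartic has $J_+=0$, so (iii) is excluded.

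### B. Quintic and quartic theories

A reflection that preserves $C$ reverses orientation, so it exchanges the two kinds of spinors. If it also preserves $Q$, Eq. (14) shows that $\psi_+$ and $\psi_-$ are equivalent, and (15) holds. In family (a) there are solutions with $J_+J_-\ne0$ that violate (15). This excludes family (a).

In family (b), fix $\Phi$ as in Sec. III C, so that $J_+J_-\neq0$ and the roots of $\psi_\pm$ are simple. Only finitely many $C$-orthogonal maps preserve (14), since they must permute these eight roots.

For each $Z$ in an open piece of $Z_0+\mathcal V$, two distinct reflections from this finite set preserve $Q$. Invariance under a given pair is an affine condition on $Z$, and finitely many proper affine subspaces cannot cover an open set. So one pair works on all of $Z_0+\mathcal V$.

Both reflections then fix every element of $\mathcal V$, including $k_1k_2$, $k_2k_3$ and $k_1k_3$. This forces $k_i\to\pm k_i$ with a common sign. The only $C$-orthogonal reflection in a hyperplane with this property is the one along $d\phi$. There cannot be two, so family (b) is excluded.

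### C. Theories with an Einstein frame

Reflection symmetry is not enough in families (c) and (d). For instance, k-essence has an isotropic $\Delta$, and so does a type II theory with $A_N=0$. We therefore use the field equations as well. Let $(\tilde g,\tilde\phi)$ be the Einstein frame fields, and regard all type II quantities as local functions of them.

**(i) The graviton cones agree.** We have $C^2Z\propto C_0Q_0$. If $C$ were not proportional to $C_0$, unique factorization would give $Q_0\propto C^2$. The restriction of $Q_0$ to the cone $C_0=0$ would be a non-zero square.

However, $\omega^4\operatorname{tr}\sigma_{TT}^2$ is the expression (14) for a purely electric Weyl tensor with electric part $\sigma$. As $\sigma$ has simple eigenvalues, Eq. (7) shows that this restriction is either zero or free of repeated factors. Hence $C\propto C_0$.

**(ii) An identity of type II theories.** With zero shift, the tracefree metric equation of (5) is

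$$\frac{h_{ik}}{\sqrt h}\,\partial_t\big(\sqrt h\,A\,\sigma^k{}_j\big)+R_{\langle ij\rangle}=0. \tag{20}$$

Introduce the metric

$$\hat g=-\operatorname{sgn}(A)\,e^{2w}dt^2+e^{-2w}h_{ij}dx^idx^j,\qquad w=-\tfrac14\ln|A|, \tag{21}$$

whose null cone is $C_0$. Its lapse is $\hat N=e^w$ and its shear is $\hat\sigma^i{}_j=e^{-w}\sigma^i{}_j$. The usual $3+1$ decomposition reads

$${}^{(4)}\hat R_{\langle ij\rangle}=\operatorname{sgn}(A)\frac{\hat h_{ik}}{\hat N\sqrt{\hat h}}\,\partial_t\big(\sqrt{\hat h}\,\hat\sigma^k{}_j\big)+\hat R_{\langle ij\rangle}-\frac{\hat D_{\langle i}\hat D_{j\rangle}\hat N}{\hat N}.$$

By (20), the first term equals $-R_{\langle ij\rangle}$. The conformal rescaling of the slices gives $R_{\langle ij\rangle}=\hat R_{\langle ij\rangle}-\hat D_{\langle i}\hat D_{j\rangle}w+w_{\langle i}w_{j\rangle}$, where $w_i=\partial_iw$. Therefore

$${}^{(4)}\hat R_{\langle ij\rangle}=-2\,w_{\langle i}w_{j\rangle}. \tag{22}$$

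By step (i), $\hat g=\pm e^{2u}\tilde g$ for some local scalar $u$. Equation (22) becomes

$${}^{(4)}\tilde R_{\langle ij\rangle}-2\tilde\nabla_{\langle i}\tilde\nabla_{j\rangle}u+2u_{\langle i}u_{j\rangle}+2w_{\langle i}w_{j\rangle}=0,\qquad w=u-\tfrac12\ln\big|\tilde g^{\mu\nu}t_\mu t_\nu\big|, \tag{23}$$

where the projection is onto the slices of constant $t$. This identity for the two local scalars $u$ and $t$ must hold on an open set of Einstein frame solutions.

**(iii) The scalars $u$ and $t$ contain no derivatives.** Let $m$ be the smallest integer such that, on some open subset, both $u$ and $t$ are functions on $\mathcal S^m$. Suppose that $m\geq1$. Then $w$ has order at most $m+1$, with

$$s_{m+1}(w)=-\omega\,s_m(t). \tag{24}$$

Take the symbol of order $m+2$ of (23). The Ricci tensor has order two, while $u_i$ and the projector have order at most $m+1$, so they do not contribute. We find

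$$k_{\langle i}\chi_{j\rangle}=0,\qquad\chi_j=k_j\,s_m(u)+2w_j\,\omega\,s_m(t). \tag{25}$$

In an orthonormal frame this gives $k_1\chi_1=k_2\chi_2$ and $k_1\chi_2=-k_2\chi_1$. Hence $(k_1+ik_2)(k_1-ik_2)\chi_1=0$. Since $\Delta$ has no linear factor, (J3) yields $\chi_1=0$, and likewise $\chi_2=\chi_3=0$.

Contracting $\chi_j=0$ with a non-zero vector orthogonal to $w_j$ and using (J3) gives $s_m(u)=0$. It then follows that $w_j\,s_m(t)=0$.

By (J2) and the minimality of $m$, the symbol $s_m(t)$ is non-zero on an open subset. There $w_j$ vanishes identically, and so does its symbol of order $m+2$. By (24), this means $k_j\,\omega\,s_m(t)=0$, which contradicts (J3).

Thus $m=0$. By covariance, $u$ and $t$ are functions of $\tilde\phi$ alone.

**(iv) The remaining case.** The slices are now those of constant $\tilde\phi$. We have $u_i=0$, $\tilde\nabla_i\tilde\nabla_ju=u'\tilde\phi_{ij}$ and $w_i=-\tilde X_i/2\tilde X$. By (8), ${}^{(4)}\tilde R_{\langle ij\rangle}$ is a function of $(\tilde\phi,\tilde X)$ times $\tilde\phi_{\langle ij\rangle}$. Equation (23) reduces to

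$$\tilde X_{\langle i}\tilde X_{j\rangle}=\mu(\tilde\phi,\tilde X)\,\tilde\phi_{\langle ij\rangle},\qquad\tilde X_i=-\tilde\phi^\nu\tilde\phi_{\nu i}. \tag{26}$$

At fixed first derivatives, this imposes five independent conditions on $\tilde\phi_{\mu\nu}$ if $\mu\ne0$, and three if $\mu=0$. But $\tilde\phi_{\mu\nu}$ fills a hypersurface (Sec. III C). This contradiction excludes families (c) and (d) and completes the proof of Result 2.

### D. Theories of higher degree

Part of the argument extends beyond quadratic Lagrangians. Consider

$$L=\sqrt h\,\big[F(t,N,E_{ij})+R\big]$$

with a timelike gradient and an arbitrary smooth scalar function $F$. In covariant form, this may have any degree in $\phi_{\mu\nu}$.

In Eq. (6), the first three terms are replaced by half the Hessian of $F$. The polynomial $\Delta$ is still even in an eigenframe of $E_{ij}$, so Secs. V A and V B exclude families (a) and (b) without change. Families (c) and (d) require a repeated factor in $\Delta$. Hence the first statement of Result 2 holds for these theories at every regular solution where $\Delta$ has no repeated factor.

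## VI. DISCUSSION

In this work we have determined which quadratic EST theories with propagating gravitons belong to Horndeski's orbit under arbitrary local field redefinitions. They are exactly those in the disformal orbit. This turns the generic obstruction of Ref. [1], found for one family of transformations, into a theorem for all of them. It also answers the question of Ref. [9] in the negative for local redefinitions.

As a consequence, none of the invertible transformations of Refs. [10–12] can generate class IIa from a Horndeski theory, nor can any local transformation found in the future. The same holds for the exceptional part of class Ia, where the disformal map to Horndeski's theory was known to be singular [15].

The obstruction has a simple origin. The wave cones of a type II theory depend only on the lapse and the extrinsic curvature, so they always have four mirror symmetries. In quartic and quintic Horndeski theories, the cones depend on the Weyl curvature, which breaks these symmetries. When an Einstein frame exists, the field equations force the two theories to share their preferred slicing, and they are then incompatible. No step assumes stability or a particular background.

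The result has limits. It does not cover non-local maps, infinite derivative expansions, maps that add new fields, or redefinitions defined only at non-regular solutions. At cubic and higher order we have obtained only the partial statement of Sec. V D. In particular, we have not treated the cubic class $^3$N-II mentioned in Ref. [1], which has no graviton kinetic term on cosmological backgrounds [15]. Since the invariance of $\Delta$ holds for any covariant action with the gauge symmetry assumed here, it could also be used to compare the remaining cubic classes.

## Appendix A: Jets of solutions

We prove (J1)–(J3) by a formal integrability argument of the kind used for the Ricci equation in Ref. [22]. Type II theories are taken in the gauge $\phi=t$, with $N$ counted as a variable of order one. Their equation $F_N=0$ then has order one, and the others have order two.

The symbol of the gauge generator is $\mathcal K(\xi)z=(\xi_{(\mu}z_{\nu)},0)$ for Horndeski's theory. For type II it is proportional to $(2k_{(i}z_{j)},\omega z_i,0)$ in the variables $(\delta h_{ij},\delta N_i,\delta N)$. Both maps are injective for every complex $\xi\neq0$.

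*Polynomial solutions of the symbol equation.* Let $\Pi$ be the whole space of covectors, or a hyperplane, on which $\Delta\not\equiv0$. Suppose that $y(\xi)$ is polynomial and $\mathcal P(\xi)y=0$ on $\Pi$. At generic points of $\Pi$, the kernel of $\mathcal P(\xi)$ is the image of $\mathcal K(\xi)$. Thus $y=\mathcal Kz$ with $z$ rational. By injectivity, $z$ has no pole away from the origin, which has codimension at least three. Hence

$$y=\mathcal K(\xi)\,z\quad\text{on }\Pi,\qquad z\text{ polynomial}. \tag{A1}$$

*Proof of (J1) and (J2).* A linear relation among the highest derivative parts of the equations of a given order is a polynomial $y$ with $\mathcal P(\xi)y=0$. By (A1), all such relations come from the Noether identities $\mathcal K^\dagger\mathcal E=0$, and their number is the same at all regular points.

There are none up to order two. So these equations define manifolds that project submersively onto the lower order ones.

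For $m\ge2$, the equations of order $m+1$ are affine in the new derivatives. They are solvable provided that each relation among their linear parts also holds for the full equations. The Noether identity, differentiated by $z(\partial)$, expresses the corresponding combination in terms of equations of order at most $m$. These vanish on $\mathcal S^m$.

Thus $\mathcal S^{m+1}\to\mathcal S^m$ is a surjective affine bundle, which proves (J1). The tangent space to a fibre of $\mathcal S^m\to\mathcal S^{m-1}$ is the annihilator of the degree $m$ combinations of the rows of $\mathcal P(\xi)$. So $s_m(f)$ is the differential of $f$ along the fibre, which proves (J2).

*Proof of (J3).* Using the symmetry of the symbol, suppose that $\ell s=\mathcal Py$. Apply (A1) on the hyperplane $\ell=0$. This gives $y=\mathcal Kz+\ell y'$ with polynomial $z$ and $y'$. Therefore $s=\mathcal Py'$, which is zero as a symbol.

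## Appendix B: Regular solutions of type II theories

Let $\hat k$ be the unit vector along $k$. From (6), the coefficient of $\omega^0$ in $\Delta$ is proportional to

$$k^6\Big[2A(1-\lambda)F_{NN}-2(1-\lambda)\,v^2(\hat k,\hat k)+(1-2\lambda)\,v(\hat k,\hat k)^2\Big], \tag{B1}$$

where $v^2$ is the matrix square.

If $A_N\neq0$ and $\sigma$ has simple eigenvalues, so does $v$. For $\lambda\neq\frac12$, Eq. (B1) could vanish identically only if $v\propto h$. For $\lambda=\frac12$ it would require $v^2\propto h$. Both are impossible with three distinct eigenvalues.

If $A_N=0$, then $v=v_0h$. The coefficients of $\omega^0$ and $\omega^6$ are proportional to $2A(1-\lambda)F_{NN}-v_0^2$ and $2A(\frac13-\lambda)F_{NN}-v_0^2$. They vanish together only if $F_{NN}=v_0=0$.
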